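\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\vol{\mathrm{vol}}
\def\im{\mathrm{i}}
\DeclareMathOperator{\inter}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Volume polynomials via log-concave forms]{Volume polynomials via log-concave forms:\\ a stable Shephard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shephard's theorem characterizes the Steiner polynomials of two convex bodies. We extend it to any number of bodies, provided the dimension is allowed to grow. If a form $p$ in $m$ variables is positive and strictly log-concave on the standard simplex, then $(x_1+\dots+x_m)^Np$ is, for all large $N$, exactly the volume polynomial of $m$ polytopes. The hypothesis is necessary, except on the boundary of the simplex and in directions along which $p$ is constant. In particular, every strictly Lorentzian polynomial becomes a volume polynomial after this multiplication, although it need not be one itself. We also determine the limit profiles of mixed volumes in high dimensions and the possible factors of volume polynomials.
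\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of convex bodies (non-empty compact convex sets) in $\R^n$, $\K^n_0$ for those with interior points, and $\vol$ for Lebesgue measure. Fix $m\geq2$. By a theorem of Minkowski \cite[s.~5.1]{Sch}, for $K_1,\dots,K_m\in\K^n$ and $x\in\R^m_{\geq0}$ we have
\begin{equation}\label{e:minkowski}
\vol(x_1K_1+\dots+x_mK_m)=\sum_{|\alpha|=n}\binom{n}{\alpha}V_\alpha(K_1,\dots,K_m)\,x^\alpha .
\end{equation}
Here $\binom n\alpha$ is the multinomial coefficient, and $V_\alpha$ is the mixed volume in which $K_i$ occurs $\alpha_i$ times. The right hand side is a form, i.e., a homogeneous polynomial, called the {\em volume polynomial} of the bodies. For $m=2$ and $x=(1,z)$ it is the relative Steiner polynomial, and in this case it is known which polynomials occur.

\begin{theorem}[{\cite[Theorem 4]{She}, \cite[Lemma 2.1]{HHS}}]\label{t:shephard}
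Let $W_0,\dots,W_n>0$. Then $\sum_i\binom niW_i\,x_1^{n-i}x_2^i$ is a volume polynomial if and only if $W_i^2\geq W_{i-1}W_{i+1}$ for $1\leq i\leq n-1$.
\end{theorem}

Henk, Hern\'andez Cifre and Saor\'\i n \cite{HHS} based their study of the roots of Steiner polynomials on this result. They also showed that every complex number off the positive real axis is such a root in all sufficiently high dimensions \cite[Theorem 1.4]{HHS}.

The search for an analogue of Theorem \ref{t:shephard} for $m\geq3$ is known as the Heine--Shephard problem, or as Alexandrov's problem; see the survey \cite{Hu2}. Heine \cite{He} settled the case of three bodies in the plane. Most later results are negative. Shephard \cite{She} proved that the classical inequalities do not suffice for $n+2$ bodies in $\R^n$. Every volume polynomial is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}, and Gurvits \cite{Gu} conjectured what amounts to the converse for $m=3$. This fails already for cubics \cite{Hu1}. The few cases in which the two classes agree were listed by Menges \cite{Me}, and further inequalities continue to be found \cite{AS,HMWX}.

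We show that these obstructions disappear under stabilization. Let
\[
\sigma=x_1+\dots+x_m,\qquad \Delta=\bigl\{x\in\R^m_{\geq0}:\sigma(x)=1\bigr\}.
\]
Replacing each $K_i$ by the prism $K_i\times[0,1]$ multiplies the volume polynomial by $\sigma$ and does not change its values on $\Delta$. So we ask which forms become volume polynomials after multiplication by a power of $\sigma$. The model for this question is P\'olya's theorem \cite{Po}: if a form $p$ is positive on $\Delta$, then $\sigma^Np$ has positive coefficients for large $N$.

We call a real polynomial $p$ {\em strictly log-concave on $\Delta$} if $p>0$ on $\Delta$ and
\[
\partial_v^2\log p(x)<0\quad\text{ for all }x\in\Delta\text{ and all }v\neq0\text{ with }\sigma(v)=0.
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Let $p$ be a form in $m$ variables which is strictly log-concave on $\Delta$. Then for all sufficiently large $N$ there are polytopes $K_1,\dots,K_m$ of dimension $N+\deg p$ such that
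\[
\vol(x_1K_1+\dots+x_mK_m)=(x_1+\dots+x_m)^N\,p(x)\quad\text{ for all }x\in\R^m_{\geq0}.
\]
\end{theorem}

This is an exact identity, and no condition is imposed on the signs of the coefficients of $p$ or on its derivatives of order three and higher. The Brunn--Minkowski and Aleksandrov--Fenchel inequalities show that the hypothesis can hardly be weakened.

\begin{proposition}\label{p:converse}
Let $p$ be a form which is positive on $\Delta$, and let $\sigma^Np$ be a volume polynomial for some $N$. If $\sigma(v)=0$, then $\partial_v^2\log p\leq0$ on $\Delta$. If equality holds at a relative interior point of $\Delta$, then $\partial_vp\equiv0$.
\end{proposition}

Recall that a form of degree $d\geq2$ is {\em strictly Lorentzian} if its coefficients are positive and all its partial derivatives of order $d-2$ are quadratic forms of signature $(+,-,\dots,-)$. Lorentzian polynomials are the limits of these. Theorem \ref{t:main} gives a stable form of Gurvits' conjecture in any number of variables.

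\begin{corollary}\label{c:lorentzian}
If $p$ is strictly Lorentzian, then $\sigma^Np$ is a volume polynomial of polytopes for all sufficiently large $N$.
\end{corollary}

Theorem \ref{t:shephard} says that the mixed volumes of two bodies can be prescribed to be any log-concave sequence. Our second theorem prescribes all mixed volumes of $m$ bodies at once.

\begin{theorem}\label{t:mixed}
Let $P$ be a polynomial which is strictly log-concave on $\Delta$. Then for all sufficiently large $n$ there are polytopes $K_1,\dots,K_m\in\K^n_0$ with
\[
V_\alpha(K_1,\dots,K_m)=P(\alpha/n)\quad\text{ for all }\alpha\text{ with }|\alpha|=n.
\]
\end{theorem}

This leads to a complete answer to the Heine--Shephard problem for continuous profiles in the limit of high dimension.

\begin{corollary}\label{c:profiles}
Let $w:\Delta\to\R_{>0}$ be continuous. There exist bodies $K_1^{(n)},\dots,K_m^{(n)}\in\K^n$, $n\geq1$, with
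\[
\lim_{n\to\infty}\ \max_{|\alpha|=n}\ \bigl|V_\alpha\bigl(K_1^{(n)},\dots,K_m^{(n)}\bigr)-w(\alpha/n)\bigr|=0
\]
if and only if $\log w$ is concave.
\end{corollary}

We also obtain the multivariate version of \cite[Theorem 1.4]{HHS}, with roots replaced by factors.

\begin{corollary}\label{c:factors}
A real form in $m$ variables divides the volume polynomial of some $K_1,\dots,K_m\in\K_0^n$, for some $n$, if and only if it has no zero in $\Delta$.
\end{corollary}

These results do not describe the volume polynomials of a fixed dimension, and they do not decide the forms for which $\partial_v^2\log p$ vanishes on the boundary of $\Delta$. The proof gives no estimate for $N$. In fact, $N$ cannot be bounded in terms of $m$ and $\deg p$, even in Corollary \ref{c:lorentzian} (Proposition \ref{p:unbounded}).

Our main tool is a class of concave polynomials, the roof averages, which give rise to volumes and, unlike volumes, can be added. We introduce them in Section \ref{s:roofs} and show that they approximate all smooth concave functions. In Section \ref{s:perturbations} we prove that every small polynomial perturbation of a concave quadratic is a roof average, with a smallness condition that does not depend on the degree. In Section \ref{s:realization} an integration against a Legendre polynomial turns these two facts into an exact realization. Section \ref{s:necessity} is concerned with the converse statements.

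\section{Affine families and roof averages}\label{s:roofs}

In what follows $T\in\K_0^k$ is a set of parameters, and $h(K,\cdot)$ is the support function of $K$. For a compact set $U$ and a function $f$ which is smooth near $U$ we put
\[
\|f\|_{j,U}=\max_{|\gamma|\leq j}\ \max_U|\partial^\gamma f|.
\]

A family $(K_x)_{x\in T}$ of polytopes in $\R^n$ is {\em affine} if $x\mapsto h(K_x,u)$ is an affine function on $T$ for every $u\in\R^n$. Equivalently, it takes convex combinations of parameters to the corresponding Minkowski combinations. Let $\V(T)$ be the set of all functions $x\mapsto\vol(K_x)$ arising from affine families, in any dimension $n$. By \eqref{e:minkowski} such a function is a polynomial on every simplex in $T$, and hence on $T$. We identify it with this polynomial.

\begin{lemma}\label{l:operations}
\begin{enumerate}
\item[i)] $\V(T)$ contains the positive constants and is closed under multiplication.
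\item[ii)] If $P\in\V(T\times[-1,1])$, then $\int_{-1}^1P(\cdot,t)\,dt\in\V(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) take a constant segment and Cartesian products, respectively. For ii) we use the Cayley construction. If $P(x,t)=\vol(K_{x,t})$, let
\[
\widehat K_x=\bigl\{(y,t):|t|\leq1,\ y\in K_{x,t}\bigr\}.
\]
This is the convex hull of $K_{x,-1}\times\{-1\}$ and $K_{x,1}\times\{1\}$, and its volume is the required integral. For fixed $u$ we have $h(K_{x,t},u)=a(x)+bt$, with $a$ affine and $b$ independent of $x$. Thus $h\bigl(\widehat K_x,(u,\eta)\bigr)=a(x)+|b+\eta|$ is affine in $x$.
\end{proof}

Let $C$ be a full-dimensional polytope in some Euclidean space. For each $x\in T$ let $g_x:C\to\R$ be a minimum of finitely many affine functions. We call $(g_x)$ a {\em roof family} with {\em base} $C$ if, for every $\xi$,
\[
g_x^*(\xi)=\max_{y\in C}\bigl(g_x(y)+\langle\xi,y\rangle\bigr)
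\]
is an affine function of $x$. Its {\em average} is the function
\[
\mu(x)=\frac1{\vol(C)}\int_Cg_x(y)\,dy .
\]
We denote by $\A_M(T)$ the set of averages of all roof families with $|g_x|\leq M$ for all $x\in T$. When $T$ is a simplex, the coefficients of $\mu$ are, up to normalization, mixed integrals in the sense of Philippon and Sombra \cite{PS}.

\begin{lemma}\label{l:roofs}
\begin{enumerate}
\item[i)] If $\mu\in\A_1(T)$, then $1+\mu\in\V(T)$.
\item[ii)] If $\mu\in\A_M(T)$, $\mu'\in\A_{M'}(T)$ and $\lambda,\lambda'\geq0$, then $\lambda\mu+\lambda'\mu'\in\A_{\lambda M+\lambda'M'}(T)$. The product of the two bases can be used as a base.
\item[iii)] An affine function $\ell$ with $|\ell|\leq M$ on $T$ belongs to $\A_M(T)$. If $\mu\in\A_M(T)$ and $\phi:T'\to T$ is affine, then $\mu\circ\phi\in\A_M(T')$.
\item[iv)] Let $(g_x)$ be a roof family with base $C$ and $|g_x|\leq M$. Let $\kappa$ be a probability density on $C$ which is a product of affine functions, each positive on $\inter C$. Then $x\mapsto\int_Cg_x(y)\kappa(y)\,dy$ belongs to $\A_M(T)$.
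\end{enumerate}
\end{lemma}

\begin{proof}
i) After a dilation we may assume $\vol(C)=1$. The polytope
\[
K_x=\bigl\{(y,s):y\in C,\ 0\leq s\leq1+g_x(y)\bigr\}
\]
has volume $1+\mu(x)$. Its support function at $(\xi,\eta)$ equals $\eta+\eta\,g_x^*(\xi/\eta)$ for $\eta>0$, and $h(C,\xi)$ for $\eta\leq0$. Both are affine in $x$.

ii) Use $\lambda g_x(y)+\lambda'g'_x(y')$ on $C\times C'$.

iii) Use the constant roofs $g_x=\ell(x)$, and the family $g_{\phi(x)}$, respectively.

iv) Let $\kappa=\ell_1\cdots\ell_q$. Consider the polytope
\[
\widetilde C=\bigl\{(y,s):y\in C,\ 0\leq s_i\leq\ell_i(y)\text{ for }1\leq i\leq q\bigr\}
\]
and the functions $\tilde g_x(y,s)=g_x(y)$. Their average is $\int_Cg_x\kappa$. For fixed $y$, the maximum of $\langle\zeta,s\rangle$ is $\sum_i\max\{\zeta_i,0\}\ell_i(y)$. This has the form $\langle\xi',y\rangle+c$, where $\xi'$ and $c$ depend only on $\zeta$. Hence $\tilde g_x^*(\xi,\zeta)=g_x^*(\xi+\xi')+c$ is affine in $x$.
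\end{proof}

By i) and ii), roof averages are polynomials. In one variable we obtain all strictly concave ones. This can be viewed as a linearized form of Theorem \ref{t:shephard}.

\begin{lemma}\label{l:univariate}
Let $I=[a,b]$ have length $|I|>0$, and let $f$ be a polynomial with $f''<0$ on $I$. Then $f\in\A_M(I)$ for $M=(1+|I|+|I|^2)\|f\|_{2,I}$.
\end{lemma}

\begin{proof}
For $u,\tau\in I$ let $g_u(\tau)=\min\{u,\tau\}-a$, so that $0\leq g_u\leq|I|$. The function $g_u(\tau)+\eta\tau$ attains its maximum at $\tau=b$ if $\eta\geq0$, at $\tau=u$ if $-1\leq\eta\leq0$, and at $\tau=a$ if $\eta\leq-1$. In each case the maximum is affine in $u$, and so $(g_u)$ is a roof family. Integration by parts gives
\[
f(u)=f(a)+f'(b)(u-a)+\int_Ig_u(\tau)\bigl(-f''(\tau)\bigr)\,d\tau .
\]
By P\'olya's theorem in two variables, $-f''(\tau)=\sum_{j=0}^qc_j(\tau-a)^j(b-\tau)^{q-j}$ for some $q$ and $c_j>0$. Thus $-f''$ is a positive combination of densities as in Lemma \ref{l:roofs}~iv), with total weight at most $|I|\,\|f\|_{2,I}$. The claim follows from parts ii)--iv) of that lemma.
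\end{proof}

In several variables we first settle for approximation. We use Landau's kernel, known from his proof of the Weierstrass theorem.

\begin{proposition}\label{p:approximation}
Let $U,U'\in\K_0^k$ with $U\subset\inter U'$. There is a constant $c_1>0$, depending only on $U'$, with the following property. Let $\psi$ be smooth near $U'$ and concave on $U'$, and let $M=c_1\|\psi\|_{1,U'}$. Then for all $j\geq0$ and $\delta>0$ there exists $\mu\in\A_M(U)$ with $\|\mu-\psi\|_{j,U}<\delta$.
\end{proposition}

\begin{proof}
Choose a cube $Q=[-L,L]^k$ containing $U'$, and put $B=2Q$, $c_1=1+4kL$ and $\lambda=\|\psi\|_{1,U'}$. For a non-empty closed set $Z\subseteq U'$ define
\begin{align*}
\psi_Z(y)&=\min_{z\in Z}\bigl(\psi(z)+\langle\nabla\psi(z),y-z\rangle\bigr),&& y\in Q,\\
q_Z(t)&=\max_{y\in Q}\Bigl(\psi_Z(y)-\lambda\sum_{i=1}^k|t_i-y_i|\Bigr),&& t\in\R^k.
\end{align*}
The function $q_Z$ is concave, it agrees with $\psi_Z$ on $Q$, and $|q_Z|\leq c_1\lambda=M$ on $3Q$. If $Z$ is finite, then $q_Z$ is a minimum of finitely many affine functions. Moreover $q_{U'}=\psi$ on $U'$, and $q_Z\to q_{U'}$ uniformly as $Z$ becomes dense in $U'$.

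Let $Z$ be finite. We claim that $g_x(\tau)=q_Z(x+\tau)$, $x\in U$, is a roof family with base $B$. Given $\xi\in\R^k$, let $\bar\xi_i$ be the point of $[-\lambda,\lambda]$ nearest to $\xi_i$. For $x,y\in Q$ we have $|y_i-x_i|\leq2L$, and therefore
\[
\max_{|\tau_i|\leq2L}\bigl(\xi_i\tau_i-\lambda|x_i+\tau_i-y_i|\bigr)=\bar\xi_i(y_i-x_i)+2L\,|\xi_i-\bar\xi_i|.
\]
We sum over $i$, add $\psi_Z(y)$ and maximize over $y\in Q$. This shows that $g_x^*(\xi)+\langle\bar\xi,x\rangle$ does not depend on $x$, which proves the claim.

Let $\kappa_d$ be the probability density which is proportional to $\prod_i(4L^2-\tau_i^2)^d$ on $B$ and vanishes elsewhere, and let
\[
\mu_{d,Z}(x)=\int q_Z(x+\tau)\,\kappa_d(\tau)\,d\tau .
\]
By Lemma \ref{l:roofs}~iv), $\mu_{d,Z}\in\A_M(U)$ whenever $Z$ is finite.

For $d>j$ the kernel $\kappa_d$ is of class $C^j$. As $d\to\infty$, it tends to zero uniformly outside any neighbourhood of the origin, together with its derivatives of order at most $j$. Take a smooth function $\chi$, supported in $\inter U'$ and equal to $1$ near $U$, and write $q_{U'}=\chi\psi+(1-\chi)q_{U'}$. In the first term we differentiate $\chi\psi$, and in the second we differentiate the kernel. It follows that $\|\mu_{d,U'}-\psi\|_{j,U}\to0$. Fix $d>j$ for which this norm is less than $\delta/2$. For this $d$, uniform convergence of $q_Z$ implies $\|\mu_{d,Z}-\mu_{d,U'}\|_{j,U}\to0$. So a sufficiently dense finite set $Z$ does the job.
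\end{proof}

\section{On perturbations of a concave quadratic}\label{s:perturbations}

We now reduce small perturbations to Lemma \ref{l:univariate} by writing them as sums of polynomials in one linear form. On a disc such decompositions go back to Logan and Shepp \cite{LS}. We need them on an arbitrary convex body, with a bound independent of the degree. The proof is dual to Helgason's description of Radon transforms by moment conditions, and it uses two classical theorems.
\begin{itemize}
\item {\em Paley--Wiener--Schwartz theorem} \cite[Ch.~VII, \S8]{Schw}. An entire function of exponential type on $\C^k$ with at most polynomial growth on $\R^k$ is the Fourier transform of a compactly supported distribution.
\item {\em Support theorem} \cite[Ch.~I, \S2]{Hel}. Let $k\geq2$ and $D\in\K^k$. If a compactly supported continuous function on $\R^k$ has integral zero over every hyperplane disjoint from $D$, then it vanishes outside $D$.
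\end{itemize}

Throughout this section $k\geq2$ and $T,U\in\K_0^k$ with $T\subset\inter U$. For a unit vector $\theta$ we put $I_\theta=\{\langle\theta,x\rangle:x\in T\}$, and we fix $\rho\geq1$ with $|x|\leq\rho$ on $T$.

\begin{lemma}\label{l:ridge}
There is a constant $c=c(T,U)$ such that every real polynomial $e$ on $\R^k$ is a finite sum $e(x)=\sum_je_j(\langle\theta_j,x\rangle)$, with unit vectors $\theta_j$ and real univariate polynomials $e_j$ satisfying
\[
\sum_j\|e_j\|_{2,I_{\theta_j}}\leq c\,\|e\|_{k+3,U}.
\]
\end{lemma}

\begin{proof}
Powers of linear forms span the space of polynomials, so such decompositions exist. Let $\|e\|_*$ be the infimum of the left hand side over all of them. This is a seminorm, and it suffices to bound it by a constant times $\|e\|_{k+3,U}$. By the Hahn--Banach theorem it is enough to prove such a bound for $|\Lambda(e)|$, uniformly over all linear functionals $\Lambda$ with $|\Lambda|\leq\|\cdot\|_*$. Every such functional satisfies
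\begin{equation}\label{e:functional}
\bigl|\Lambda\bigl(f(\langle\theta,x\rangle)\bigr)\bigr|\leq\|f\|_{2,I_\theta}
\end{equation}
for all unit vectors $\theta$ and all real univariate polynomials $f$. We extend $\Lambda$ complex linearly.

First we show that $\Lambda$ is a distribution. The function $H_j(\zeta)=\Lambda\bigl((\sum_i\zeta_ix_i)^j\bigr)$ is a form of degree $j$ in $\zeta$. By \eqref{e:functional},
\[
|H_j(a)|\leq(j+1)^2\rho^j|a|^j\quad\text{ for }a\in\R^k.
\]
Let $\zeta=a+\im b$ with $a,b\in\R^k$. In the trigonometric polynomial $H_j(a\cos\varphi+b\sin\varphi)$, the coefficient of $\exp(-\im j\varphi)$ is $2^{-j}H_j(\zeta)$. Since $|a\cos\varphi+b\sin\varphi|\leq|\zeta|$, we get $|H_j(\zeta)|\leq(j+1)^2(2\rho|\zeta|)^j$. Hence
\[
F(\zeta)=\sum_{j\geq0}\frac{(-\im)^j}{j!}\,H_j(\zeta)
\]
is entire of exponential type. For $s\in\R$, apply \eqref{e:functional} to the real and imaginary parts of the Taylor polynomials of $u\mapsto\exp(-\im su)$. In the limit we obtain $|F(s\theta)|\leq2(1+s^2)$, that is,
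\begin{equation}\label{e:growth}
|F(\xi)|\leq2(1+|\xi|^2)\quad\text{ for }\xi\in\R^k.
\end{equation}
So $F$ is the Fourier transform of a compactly supported distribution $\nu$. A comparison of Taylor coefficients shows that $\nu$ and $\Lambda$ agree on polynomials.

Next we locate the support of $\nu$. Let $\nu_\theta$ be the image of $\nu$ under $x\mapsto\langle\theta,x\rangle$. Polynomials are dense in $C^\infty(\R)$, so \eqref{e:functional} gives $|\nu_\theta(f)|\leq\|f\|_{2,I_\theta}$ for all smooth real $f$. Thus $\nu_\theta$ is supported in $I_\theta$. Let $\phi$ be a mollifier supported in the ball $B_\delta$ of radius $\delta$ about the origin. Then $\nu*\phi$ is smooth and compactly supported, and it has integral zero over every hyperplane disjoint from $T+B_\delta$. By the support theorem it vanishes outside $T+B_\delta$. Letting $\delta\to0$, we see that $\nu$ is supported in $T$.

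Finally, fix a smooth function $\chi$, supported in $\inter U$ and equal to $1$ near $T$. Then
\[
\Lambda(e)=\nu(\chi e)=(2\pi)^{-k}\int_{\R^k}F(-\xi)\,\widehat{\chi e}(\xi)\,d\xi .
\]
Here $|\widehat{\chi e}(\xi)|\leq c'\|e\|_{k+3,U}(1+|\xi|)^{-k-3}$, where $c'$ depends only on $\chi$. Together with \eqref{e:growth} this yields the required bound.
\end{proof}

\begin{proposition}\label{p:open}
There is a constant $c_2=c_2(T,U)>0$ such that
\[
e(x)-\varepsilon|x|^2\in\A_1(T)
\]
for all $0<\varepsilon\leq c_2$ and all real polynomials $e$ with $\|e\|_{k+3,U}\leq c_2\,\varepsilon$.
\end{proposition}

\begin{proof}
Assume first that $\|e\|_{k+3,U}\leq1$, and decompose $e$ as in Lemma \ref{l:ridge}. Put $a=c+1$, and choose numbers $M_j>\|e_j\|_{2,I_{\theta_j}}$ with $\sum_jM_j\leq a$. The quadratic form $a|x|^2-\sum_jM_j\langle\theta_j,x\rangle^2$ is positive semidefinite. Hence it equals $\sum_i\lambda_i\langle v_i,x\rangle^2$, with at most $k$ unit vectors $v_i$ and $0<\lambda_i\leq a$. So
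\[
e(x)-a|x|^2=\sum_j\Bigl(e_j(\langle\theta_j,x\rangle)-M_j\langle\theta_j,x\rangle^2\Bigr)-\sum_i\lambda_i\langle v_i,x\rangle^2 .
\]
Every term is a polynomial in one linear form, with negative second derivative on the corresponding interval $I_{\theta_j}$ or $I_{v_i}$. These intervals lie in $[-\rho,\rho]$, and the $C^2$ norms of the terms add up to at most $3(k+1)a\rho^2$. By Lemmas \ref{l:univariate} and \ref{l:roofs} we conclude that $e-a|x|^2\in\A_b(T)$ with $b=21(k+1)a\rho^4$.

Multiplication by $\varepsilon/a$ now gives the assertion with $c_2=\min\{1/a,a/b\}$.
\end{proof}

\section{On the realization of log-concave polynomials}\label{s:realization}

Let $\Pi_D$ be the space of real polynomials on $\R^k$ of degree at most $D$. Both theorems will follow from the next statement, in which the dimension is locally uniform.

\begin{proposition}\label{p:realization}
Let $k\geq1$, $T\in\K_0^k$ and $p\in\Pi_D$. Suppose that, at every point of $T$, $p$ is positive and the Hessian of $\log p$ is negative definite. Then there are a neighbourhood $\Sigma$ of $p$ in $\Pi_D$ and an integer $n_0$ with the following property. For all $q\in\Sigma$ and $n\geq n_0$ there is an affine family of polytopes $(K_x)_{x\in T}$ in $\R^n$ with $\vol(K_x)=q(x)$.
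\end{proposition}

\begin{proof}
Choose $U,U'\in\K_0^k$ with $T\subset\inter U$ and $U\subset\inter U'$, such that the assumptions on $p$ hold on $U'$. Put
\[
\widetilde T=T\times[-1,1],\qquad\widetilde U=U\times[-2,2].
\]
Let $c_1$ be the constant of Proposition \ref{p:approximation} for $U'$, and let $c_2$ be the constant of Proposition \ref{p:open} for $\widetilde T,\widetilde U\subset\R^{k+1}$. We choose an integer $r$, a number $\varepsilon$ and a polynomial $\mu$, in this order.

The Hessian of $p^{1/r}$ is
\[
\frac{p^{1/r}}{r}\Bigl(\nabla^2\log p+\frac1r\,\nabla\log p\otimes\nabla\log p\Bigr).
\]
We fix $r\geq1$ so large that this is negative definite on $U'$ and that $c_1\|p^{1/r}-1\|_{1,U'}<1/2$.

Next consider the polynomial
\[
\Phi_\varepsilon(x,v)=\frac12\int_{-1}^1(v+\varepsilon t)^r\bigl(1-\varepsilon|x|^2-\varepsilon t^2\bigr)\,dt,
\]
for which $\Phi_0(x,v)=v^r$. By the implicit function theorem and compactness, the equation
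\begin{equation}\label{e:implicit}
\Phi_\varepsilon\bigl(x,1+\psi_\varepsilon(x)\bigr)=p(x)
\end{equation}
has a solution with $\psi_0=p^{1/r}-1$ which is smooth in $(\varepsilon,x)$ near $\{0\}\times U'$. We fix $0<\varepsilon\leq\min\{c_2,1/2\}$ so small that $\psi_\varepsilon$ is concave on $U'$ and $c_1\|\psi_\varepsilon\|_{1,U'}\leq1/2$.

Let $L_r$ be the Legendre polynomial of degree $r$, normalized by $\int_{-1}^1t^rL_r(t)\,dt=2$. It is orthogonal to all polynomials of smaller degree, and so
\begin{equation}\label{e:legendre}
\frac12\int_{-1}^1(v+\varepsilon t)^rL_r(t)\,dt=\varepsilon^r\quad\text{ for every }v\in\R.
\end{equation}
For polynomials $\mu$ and $q$ we define the polynomial
\[
E_q(x,t)=\varepsilon^{-r}\Bigl(q(x)-\Phi_\varepsilon\bigl(x,1+\mu(x)\bigr)\Bigr)L_r(t).
\]
Then \eqref{e:legendre} gives the identity
\begin{equation}\label{e:identity}
q(x)=\frac12\int_{-1}^1\bigl(1+\mu(x)+\varepsilon t\bigr)^r\bigl(1-\varepsilon|x|^2-\varepsilon t^2+E_q(x,t)\bigr)\,dt .
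\end{equation}

By Proposition \ref{p:approximation} there are $\mu\in\A_{1/2}(U)$ for which $\|\mu-\psi_\varepsilon\|_{k+4,U}$ is arbitrarily small. Since $r$ and $\varepsilon$ are fixed, \eqref{e:implicit} allows us to choose $\mu$ with
\[
\|E_p\|_{k+4,\widetilde U}<c_2\,\varepsilon .
\]
Let $\Sigma\subset\Pi_D$ be a simplex containing $p$ in its interior, so small that the same inequality holds for $E_q$ at each of its vertices $q$. By Proposition \ref{p:open},
\begin{equation}\label{e:membership}
E_q(x,t)-\varepsilon|x|^2-\varepsilon t^2\in\A_1(\widetilde T)
\end{equation}
at these vertices. The left hand side depends affinely on $q$. Hence, by Lemma \ref{l:roofs}~ii), \eqref{e:membership} holds for all $q\in\Sigma$, with a base that does not depend on $q$. By parts ii) and iii) of the same lemma, also $\mu(x)+\varepsilon t\in\A_1(\widetilde T)$.

Lemma \ref{l:roofs}~i) now shows that each of the $r+1$ factors under the integral in \eqref{e:identity} belongs to $\V(\widetilde T)$. By Lemma \ref{l:operations} we get $q\in\V(T)$, and the family so constructed lies in a space $\R^{n_0}$ independent of $q\in\Sigma$. Products with a unit cube give all dimensions $n\geq n_0$.
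\end{proof}

From now on we use the coordinates $x_1,\dots,x_{m-1}$ to identify $\Delta$ with a simplex in $\R^{m-1}$. An affine family on $\Delta$ is of the form $K_x=x_1K_1+\dots+x_mK_m$, where the $K_i$ are its members at the vertices.

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:realization} with $T=\Delta$, and let $n=N+\deg p\geq n_0$. We obtain polytopes in $\R^n$ whose volume polynomial agrees with $\sigma^Np$ on $\Delta$. Both are forms of degree $n$, so they are equal. The polytopes are $n$-dimensional because $p$ is positive at the vertices of $\Delta$.
\end{proof}

For a function $w$ on $\Delta$ let
\[
B_nw(x)=\sum_{|\alpha|=n}\binom n\alpha w(\alpha/n)\,x^\alpha
\]
be its Bernstein polynomial. If $w$ is continuous, then $B_nw\to w$ uniformly on $\Delta$. Restricted to $\Delta$, the operator $B_n$ maps $\Pi_D$ to itself. Indeed, it sends the function whose value at $\alpha/n$ is $\prod_i\binom{\alpha_i}{\gamma_i}$ to a multiple of $x^\gamma$.

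\begin{proof}[Proof of Theorem \ref{t:mixed}]
Let $D=\deg P$, and take $\Sigma$ and $n_0$ from Proposition \ref{p:realization} for the restriction of $P$ to $\Delta$. Since $\Pi_D$ is finite-dimensional, $B_nP\in\Sigma$ for all large $n$. If also $n\geq n_0$, then $B_nP$ is the volume polynomial of $m$ polytopes in $\K_0^n$. It remains to compare coefficients with \eqref{e:minkowski}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lorentzian}]
Let $d=\deg p$. By \cite[Theorem 2.16]{BH}, the Hessian $H$ of a strictly Lorentzian form has signature $(+,-,\dots,-)$ at every $x\in\R^m_{>0}$. Being strictly Lorentzian is an open condition, so it survives a linear change of variables close to the identity. Hence the same signature occurs at every $x\in\Delta$. By Euler's identity,
\[
p(x)^2\,\partial_v^2\log p(x)=\frac{H(x,x)H(v,v)}{d(d-1)}-\frac{H(x,v)^2}{(d-1)^2}.
\]
If $v\neq0$ and $\sigma(v)=0$, then $v$ is not parallel to $x$. The signature then gives $H(x,x)H(v,v)<H(x,v)^2$, and the right hand side is negative. So Theorem \ref{t:main} applies.
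\end{proof}

\begin{proof}[Proof of Corollary \ref{c:profiles}]
If such bodies exist, their volume polynomials differ from $B_nw$ by $o(1)$ on $\Delta$, and so they converge to $w$. They are log-concave by the Brunn--Minkowski inequality, and hence so is $w$.

Conversely, let $\log w$ be concave. Compose it with a slight contraction of $\Delta$ towards the centroid, mollify, and subtract a small multiple of $|x|^2$. This gives a function $\psi$, uniformly close to $\log w$, which is smooth near $\Delta$ and has negative definite Hessian. Any polynomial sufficiently close to $\exp\psi$ in the $C^2$ norm is strictly log-concave on $\Delta$. Thus $w$ is a uniform limit of such polynomials, and Theorem \ref{t:mixed} together with a diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:factors}]
The volume polynomial of bodies in $\K_0^n$ is positive on $\Delta$, so its factors have no zero there. Conversely, if $p$ has no zero in $\Delta$, we may assume that $p>0$ on $\Delta$. The form $q=2\sigma^2-\sum_ix_i^2$ is strictly log-concave on $\Delta$. By compactness, so is $p\,q^M$ for large $M$. Now apply Theorem \ref{t:main} to $p\,q^M$.
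\end{proof}

\section{The converse statements}\label{s:necessity}

The equality case in the next proof is handled by a standard averaging argument for Lorentzian forms (cf.~\cite{BH,SvH}).

\begin{proof}[Proof of Proposition \ref{p:converse}]
Let $f=\sigma^Np$ be the volume polynomial of $K_1,\dots,K_m\in\K^n$. By increasing $N$ we may assume $n\geq2$. All $K_i$ have interior points, since $f>0$ on $\Delta$. By the Brunn--Minkowski inequality $f^{1/n}$ is concave, i.e.,
\[
\partial_v^2\log f\leq-\frac1n\,(\partial_v\log f)^2\quad\text{ on }\Delta .
\]
As $\partial_v\sigma=0$, this proves the first claim. Now let $\partial_v^2\log p(x)=0$ at a relative interior point $x$. Then $\partial_v\log f(x)=0$, and hence $\partial_vf(x)=\partial_v^2f(x)=0$.

Let $V$ be the symmetric $n$-linear form on $\R^m$ with $V(y,\dots,y)=f(y)$. Its values on $\R^m_{\geq0}$ are mixed volumes of Minkowski combinations of the $K_i$. Let $\mathcal C$ be a list of $n-2$ non-zero vectors of $\R^m_{\geq0}$. Then $V(x,x,\mathcal C)>0$, and the Aleksandrov--Fenchel inequality for $x$ and $x+\epsilon u$, with $\epsilon$ small, shows that
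\begin{equation}\label{e:hyperbolic}
V(u,x,\mathcal C)=0\quad\text{ implies }\quad V(u,u,\mathcal C)\leq0 .
\end{equation}
Call $\mathcal C$ {\em null} if $V(v,x,\mathcal C)=V(v,v,\mathcal C)=0$. In this case $v$ is an isotropic vector of a semidefinite form on the hyperplane $V(\cdot,x,\mathcal C)=0$, and therefore $V(v,\cdot,\mathcal C)\equiv0$.

The list $(x,\dots,x)$ is null. Suppose that $(x,\mathcal C')$ is null, and let $\mathrm e_1,\dots,\mathrm e_m$ be the canonical basis. Then $V(v,x,\mathrm e_i,\mathcal C')=0$ for each $i$, so $V(v,v,\mathrm e_i,\mathcal C')\leq0$ by \eqref{e:hyperbolic}. On the other hand,
\[
\sum_{i=1}^mx_i\,V(v,v,\mathrm e_i,\mathcal C')=V(v,v,x,\mathcal C')=0,
\]
and all $x_i$ are positive. Hence every list $(\mathrm e_i,\mathcal C')$ is null. Replacing the entries one at a time, we find that all lists of canonical basis vectors are null. Thus $V(v,\cdot,\dots,\cdot)\equiv0$, which means $\sigma^N\partial_vp=\partial_vf\equiv0$.
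\end{proof}

Finally, we show that the exponent has to depend on the polynomial.

\begin{proposition}\label{p:unbounded}
There is no $N$ such that $\sigma^Np$ is a volume polynomial for every strictly Lorentzian cubic $p$ in four variables.
\end{proposition}

\begin{proof}
A non-zero limit of volume polynomials of fixed degree is again a volume polynomial. Indeed, we may translate the bodies so that they contain the origin, apply volume preserving linear maps which keep their sum bounded (John's theorem), and use Blaschke's selection theorem.

Let $g(x_1,x_2,x_3)$ be a Lorentzian cubic which is not a volume polynomial \cite{Hu1}. As a form in four variables, $g$ is a limit of strictly Lorentzian cubics. So, if $N$ existed, $(x_1+\dots+x_4)^Ng$ would be a volume polynomial. Replace $x_4$ by $\lambda x_4$, divide by $\lambda^N$ and let $\lambda\to\infty$. It follows that $x_4^Ng$ is the volume polynomial of some $K_1,\dots,K_4\in\K^{N+3}$.

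The degree in $x_4$ equals $\dim K_4$, so $\dim K_4=N$. The coefficient of $x_4^N$ is then the $N$-dimensional volume of $K_4$ times the volume polynomial of the projections of $K_1,K_2,K_3$ onto the orthogonal complement of $K_4$. Hence $g$ is a volume polynomial, a contradiction.
\end{proof}

\begin{thebibliography}{HMWX}

\bibitem[AS]{AS} G.~Averkov, I.~Soprunov, Pl\"ucker-type inequalities for mixed areas and intersection numbers of curve arrangements, {\it Int. Math. Res. Not.} (2023).

\bibitem[BH]{BH} P.~Br\"and\'en, J.~Huh, Lorentzian polynomials, {\it Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem[Gu]{Gu} L.~Gurvits, On multivariate Newton-like inequalities, in: {\it Advances in Combinatorial Mathematics}, Springer, 2009, 61--78.

\bibitem[He]{He} R.~Heine, Der Wertvorrat der gemischten Inhalte von zwei, drei und vier ebenen Eibereichen, {\it Math. Ann.} {\bf 115} (1938), 115--129.

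\bibitem[Hel]{Hel} S.~Helgason, {\it The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem[HHS]{HHS} M.~Henk, M.~A.~Hern\'andez Cifre, E.~Saor\'\i n, Steiner polynomials via ultra-logconcave sequences, arXiv:1112.4741.

\bibitem[Hu1]{Hu1} J.~Huh, Combinatorics and Hodge theory, {\it Proceedings of the International Congress of Mathematicians 2022}, vol.~1.

\bibitem[Hu2]{Hu2} J.~Huh, Volume polynomials, arXiv:2601.13249.

\bibitem[HMWX]{HMWX} J.~Huh, M.~Micha{\l}ek, B.~Wang, J.~Xiao, Correlation inequalities for volume polynomials, arXiv:2610.34562.

\bibitem[LS]{LS} B.~F.~Logan, L.~A.~Shepp, Optimal reconstruction of a function from its projections, {\it Duke Math. J.} {\bf 42} (1975), 645--659.

\bibitem[Me]{Me} A.~Menges, Comparing the sets of volume polynomials and Lorentzian polynomials, preprint, 2023.

\bibitem[PS]{PS} P.~Philippon, M.~Sombra, Hauteur normalis\'ee des vari\'et\'es toriques projectives, {\it J. Inst. Math. Jussieu} {\bf 7} (2008), 327--373.

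\bibitem[Po]{Po} G.~P\'olya, \"Uber positive Darstellung von Polynomen, {\it Vierteljschr. Naturforsch. Ges. Z\"urich} {\bf 73} (1928), 141--145.

\bibitem[Sch]{Sch} R.~Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Schw]{Schw} L.~Schwartz, {\it Th\'eorie des distributions}, Hermann, 1966.

\bibitem[SvH]{SvH} Y.~Shenfeld, R.~van Handel, Mixed volumes and the Bochner method, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 5385--5402.

\bibitem[She]{She} G.~C.~Shephard, Inequalities between mixed volumes of convex sets, {\it Mathematika} {\bf 7} (1960), 125--138.

\end{thebibliography}

\end{document}
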